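\documentclass[lettersize,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Preemption Under Exponential Service:\\ A Short Proof by Stopping at Deliveries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender that can replace the update in service with a fresh one must decide when to do so. Li, \.{I}nce, and Uysal recently proved that, under exponential service, this decision can ignore the Age of Information (AoI). A constant threshold on the elapsed service time is optimal for nondecreasing age costs and fixed action costs, under both Poisson arrivals and generate-at-will sampling. We give a simpler proof of their theorem. We sum the optimality equations up to a delivery instead of up to a fixed horizon. At the first delivery, the sum is a formula for the relative value function from which the thresholds can be read off. At a late delivery, it proves their optimality. One argument serves both arrival models, and it needs no contraction mapping or value iteration. It also removes the transversality assumption of the original theorem.
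\end{abstract}

\begin{IEEEkeywords}
Age of information, preemption, optimal sampling, threshold policy, exponential service.
\end{IEEEkeywords}

\begin{table*}[t]
\centering
\caption{Comparison with the Original Proof}
\label{tab:comparison}
\small
\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{Li \emph{et al.} \cite[Apps.~A and B]{li2026optimal}} & \textbf{This Work}\\
\midrule
Separation, random arrivals & Shift invariance by a weighted-norm contraction & Lemma~\ref{lem:stop} at the first delivery gives \eqref{eq:key}\\
Separation, generate-at-will & Shift invariance by a two-sided iteration & The case $b=0$ of \eqref{eq:key}\\
Threshold, random arrivals & Second contraction, value iteration, continuity & Read off from \eqref{eq:key}\\
Optimality & Fixed-horizon verification, assuming transversality & Lemma~\ref{lem:stop} at a late delivery\\
\bottomrule
\end{tabular}
\end{table*}

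\section{Introduction}
\IEEEPARstart{A}{ge} of Information (AoI) measures how old the newest update at a destination is \cite{yates2021age}. A sender can lower it by \emph{preemption}, that is, by paying to replace the update in service with a fresh one. The simplest rule preempts once the update has spent a fixed time in service \cite{arafa2019,akar2026}. A general policy may also consult the AoI and the whole past.

The main structural theorem of Li, \.{I}nce, and Uysal \cite[Thm.~3]{li2026optimal} states that this extra information has no value when service is exponential. They prove it by treating the average-cost optimality equations (ACOEs) as fixed-point equations. After subtracting an explicit function of the AoI, they show that the remainder is invariant under shifts of the AoI, with a different argument for each arrival model. A further fixed-point argument gives monotonicity. Separate verification theorems, which sum the ACOEs up to a fixed horizon, then give optimality.

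Since the ACOEs must be summed in any case, we ask: \emph{Can that summation deliver the threshold structure as well?} It can, provided that we stop it at a delivery. Our contributions, summarized in Table~\ref{tab:comparison}, are twofold:
\begin{itemize}
\item \textbf{Simpler Proof:} We derive all of \cite[Thm.~3]{li2026optimal} from one elementary inequality (Lemma~\ref{lem:stop}). The three fixed-point arguments disappear, and we use no result of \cite{li2026optimal}, including its verification theorems.
\item \textbf{Weaker Conditions:} The same proof needs no transversality condition. It also yields threshold sampling for general age costs, where the original statement covers linear AoI.
\end{itemize}

\section{Related Work}
\textbf{Threshold Policies.}
Arafa \emph{et al.} \cite{arafa2019} and Akar \emph{et al.} \cite{akar2026} tune constant preemption thresholds under generate-at-will (GaW) sampling and Poisson arrivals, respectively. Li \emph{et al.} establish optimality among all causal policies under exponential service, first for GaW with linear AoI \cite[Thm.~2]{li2026taming} and then in the generality considered here \cite{li2026optimal}. We know of no other proof in that generality. In slotted time and for linear AoI, Banerjee and Ulukus \cite{banerjee2026} obtain waiting and replacement thresholds for an erasure channel by analyzing discounted value functions. Without preemption, threshold sampling is due to Sun \emph{et al.} \cite{sun2017}, and our sampling threshold \eqref{eq:z0} has the form found by Sun and Cyr \cite{suncyr2019}.

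\textbf{Proof Techniques.}
The model, the ACOEs, and the function $G$ below come from \cite{li2026optimal}. That paper also explains its theorem informally by noting that a restart does not affect the time to delivery. Our contribution is to turn this observation into the proof. We keep two of its short calculations, namely the monotonicity of $h_I$ and identity \eqref{eq:Qsplit}. Our tools are standard. Giving different policies the same completion epochs is the coupling used for AoI by Bedewy \emph{et al.} \cite{bedewy2016}, and reading an ACOE as a submartingale inequality is classical; see, e.g., \cite{zhu2006}.

\section{System Model}
We adopt the model of \cite{li2026optimal} with exponential service.

\subsection{Channel Model}
\textbf{System State and Dynamics.} A bufferless server is either idle with AoI $\Delta\ge0$, or busy with AoI $\Delta$ and service age $b\in[0,\Delta]$. Both ages grow at unit rate. Starting a fresh update makes the server busy with $b=0$ and does not change $\Delta$. If the server was already busy, the old update is lost and the start is a \emph{preemption}. A \emph{delivery} makes the server idle and sets the AoI to $b$. It is processed before any action taken at the same instant.

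\textbf{Service Delay.} Service times are i.i.d.\ $\mathrm{Exp}(\beta)$. We generate them with one Poisson clock of rate $\beta$, independent of all other randomness. Each \emph{tick} of the clock delivers the update in service, and a tick that finds the server idle goes unobserved. By memorylessness, this construction gives the correct law under every policy.

\textbf{Costs.} The running cost $g:[0,\infty)\to[0,\infty)$ is nondecreasing and has polynomial growth. A start from the idle mode costs $\kappa_s\ge0$, and a preemption costs $\kappa_p\ge0$. These constants absorb the weight $\lambda\ge0$ of \cite{li2026optimal}. If $N_s(T)$ and $N_p(T)$ count the two kinds of action in $[0,T)$, the accumulated cost is
\begin{equation}
C(T)\triangleq\int_0^T g(\Delta(t))\,dt+\kappa_sN_s(T)+\kappa_pN_p(T).
\end{equation}

\subsection{Arrival Models}
An \emph{admissible} policy may use the initial state, an independent randomization variable, and all past arrivals, deliveries, and actions.

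\subsubsection{Random Arrivals}
Fresh updates arrive as a Poisson process of rate $\nu>0$. An arrival at an idle server starts service. At a busy server, the policy either discards the arrival or preempts with it.

\subsubsection{Generate-at-Will}
The policy starts fresh updates at strictly increasing stopping times, of which finitely many lie in each bounded interval. A start from the idle mode is called \emph{sampling}.

\section{Average-Cost Optimal Preemption}

\subsection{Problem Formulation}
\begin{problem}[Average-Cost Minimization]
From a given idle state, minimize $\limsup_{T\to\infty}\E^\pi[C(T)]/T$ over all admissible policies $\pi$.
\end{problem}

Let $Y\sim\mathrm{Exp}(\beta)$ and $A\sim\mathrm{Exp}(\nu)$ be independent. For a scalar $\rho$, define
\begin{align}
R(y,t)&\triangleq\int_0^t\big(g(y+s)-\rho\big)\,ds,\\
G(y)&\triangleq\E[R(y,Y)]=\int_0^\infty e^{-\beta t}\big(g(y+t)-\rho\big)\,dt.
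\end{align}
Both functions are nondecreasing in $y$. In this notation, the ACOEs of \cite{li2026optimal} read as follows.

\textbf{Random arrivals.} For $0\le b\le\Delta$,
\begin{align}
h_I(\Delta)&=\E\big[R(\Delta,A)+\kappa_s+h_B(\Delta+A,0)\big],\label{eq:RI}\\
h_B(\Delta,b)&=\E\big[R(\Delta,A\wedge Y)+\ind{Y<A}h_I(b+Y)\notag\\
&\qquad+\ind{A<Y}\min\{h_B(\Delta+A,b+A),\notag\\
&\qquad\qquad\qquad\qquad\kappa_p+h_B(\Delta+A,0)\}\big].\label{eq:RB}
\end{align}

\textbf{Generate-at-will.} For $\Delta,y\ge0$,
\begin{align}
h_I(\Delta)&=\inf_{z\in[\Delta,\infty)}Q_I(\Delta,z),\label{eq:GI}\\
v(y)&=\inf_{\theta\in[0,\infty]}Q(y,\theta).\label{eq:GB}
\end{align}
Here $z$ is the AoI at the next sample, $\theta$ is the service age at which to preempt (never, if $\theta=\infty$), and
\begin{align}
Q_I(\Delta,z)&\triangleq R(\Delta,z-\Delta)+\kappa_s+v(z),\label{eq:QI}\\
Q(y,\theta)&\triangleq\E\big[R(y,Y\wedge\theta)+\ind{Y\le\theta}h_I(Y)\notag\\
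&\qquad+\ind{Y>\theta}\big(\kappa_p+v(y+\theta)\big)\big].\label{eq:Q}
\end{align}
In this model we also write $h_B(y,0)$ for $v(y)$.

A \emph{solution} consists of a scalar $\rho$ and finite Borel functions $h_I,h_B$ that satisfy the equations of the model, are bounded in absolute value by a polynomial in the AoI, and have $h_B(0,0)=0$. We write $h(x)$ for their value at a state $x$. A policy is \emph{greedy} if, almost surely, each of its choices attains the corresponding minimum in \eqref{eq:RB}, \eqref{eq:GI}, or \eqref{eq:GB}.

\subsection{Stopping at a Delivery}
Each ACOE describes the passage from one event to the next. The following lemma chains these passages until a delivery.

\begin{lemma}[Delivery-Time Inequality]\label{lem:stop}
Fix a solution, an initial state $x$, and an admissible policy $\pi$. Under GaW, let $x$ be idle or have $b=0$. Let $\sigma$ be a stopping time at which a delivery occurs, with finite moments of all orders. Then
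\begin{equation}\label{eq:stop}
h(x)\le\E^\pi\big[C(\sigma)-\rho\sigma+h_I(\Delta(\sigma))\big],
\end{equation}
where $\Delta(\sigma)$ is the AoI just after that delivery. Equality holds if $\pi$ is greedy before $\sigma$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lemma}.
\end{proof}

\subsection{Exponential Service Times: Constant Thresholds}
We now state the theorem, with the convention $\inf\varnothing=\infty$.

\begin{theorem}[{Optimality of Constant Thresholds, cf.\ \cite[Thm.~3]{li2026optimal}}]\label{thm:main}
Fix a solution of the ACOEs of either model.
\begin{itemize}
\item[(a)] \emph{Random arrivals:} There is a nondecreasing function $f$ such that
\begin{equation}
h_B(\Delta,b)=G(\Delta)+f(b),\qquad 0\le b\le\Delta.
\end{equation}
An optimal policy $\pi^\star$ preempts at a busy arrival if and only if the service age is at least
\begin{equation}
b^\star\triangleq\inf\{b\ge0:f(b)\ge\kappa_p+f(0)\}.
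\end{equation}
\item[(b)] \emph{Generate-at-will:} Suppose that \eqref{eq:GB} has a measurable minimizer $\theta^\star(y)\ge\epsilon$ for some $\epsilon>0$. Then $v(y)=G(y)-G(0)$, and the constant $\theta^\star\triangleq\theta^\star(0)$ is a minimizer for every $y$. If the infimum in \eqref{eq:GI} is also attained, then
\begin{equation}\label{eq:z0}
z_0\triangleq\inf\{z\ge0:\E[g(z+Y)]\ge\rho\}
\end{equation}
is finite, and an optimal policy $\pi^\star$ preempts at service age $\theta^\star$ and samples at AoI $z^\star(\Delta)=\max\{\Delta,z_0\}$. For $g(\Delta)=\Delta$, that infimum is always attained, and $z^\star(\Delta)=\max\{\Delta,\rho-1/\beta\}$.
\end{itemize}
In both parts, optimality means that every admissible $\pi$ satisfies
\begin{equation}\label{eq:optimal}
\lim_{T\to\infty}\frac{\E^{\pi^\star}[C(T)]}{T}=\rho\le\liminf_{T\to\infty}\frac{\E^\pi[C(T)]}{T}.
\end{equation}
\end{theorem}
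\begin{proof}
See Appendix~\ref{app:theorem}.
\end{proof}

The idea is that a busy period ends at the next tick, whatever the policy does. Its expected running cost in excess of $\rho$ is therefore $G(\Delta)$. The policy controls only the number $N$ of preemptions and the age $W$ of the update finally delivered, so Lemma~\ref{lem:stop} identifies $h_B(\Delta,b)-G(\Delta)$ with the least value of $\E[\kappa_pN+h_I(W)]$. This minimization does not involve $\Delta$, and a larger $b$ can only increase $W$.

\begin{remark}[Relation to the Original Statement]
Every hypothesis above, including the existence of a solution and of minimizers, is also made in \cite{li2026optimal}. That paper further assumes the transversality condition $\E|h(X(T))|=o(T)$, where $X(T)$ is the state at time $T$. It also restricts attention to policies whose running cost and action cost have separate long-run averages. The policy $\pi^\star$ lies in that class. Its preemptions ignore the AoI, so the cycles between successive starts of busy periods have i.i.d.\ lengths and action counts, with finite means. By the renewal--reward theorem \cite[Sec.~3.6]{ross1996}, each of $\E[N_s(T)]/T$ and $\E[N_p(T)]/T$ converges to the mean count per cycle divided by the mean cycle length. The average running cost then converges by \eqref{eq:optimal}.
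\end{remark}

\section{Conclusion}
Under exponential service, summing the optimality equations up to a delivery gives both the constant thresholds of \cite{li2026optimal} and their optimality, in both arrival models. The argument rests on the fact that preemption cannot move the end of a busy period. It does not address general service laws, for which this fact fails.

\appendices

\section{Proof of Lemma~\ref{lem:stop}}\label{app:lemma}
An \emph{event} is a delivery, an arrival together with the decision on it, or a GaW action. Number the events in the order in which they are processed, with event $0$ the start. Let $t_n$ be the time of event $n$, and let $X_n$, $C_n$, and $\mathcal F_n$ be the state, the accumulated cost, and the policy's information just after it. Under GaW, $X_n$ is idle or has $b=0$, so in both models we may define
\begin{equation}
M_n\triangleq C_n-\rho t_n+h(X_n).
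\end{equation}
The index $K$ of the delivery at $\sigma$ is a stopping time of $(\mathcal F_n)$, and it is finite because events do not accumulate. Until $\sigma$, the AoI is at most $\Delta(0)+\sigma$. Hence $M_{n\wedge K}$ consists of an action cost, which is nondecreasing in $n$ and at most $n(\kappa_s+\kappa_p)$, and a remainder dominated by a fixed polynomial in $\sigma$. In particular, it is integrable.

Condition on $\mathcal F_n$, with $n<K$. The times to the next tick and the next arrival are jointly distributed as $Y$ and $A$. Under GaW, nothing is observed between events, so $\mathcal F_n$ determines the AoI $z$ at which $\pi$ will sample, or the service age $\theta$ at which it will preempt unless a tick comes first. Therefore
\[
h(X_n)+\E[M_{n+1}-M_n\mid\mathcal F_n]
\]
is the right side of the ACOE at $X_n$, with the choice of $\pi$ in place of the minimum. The conditional increment is thus nonnegative, and it is zero for a greedy choice. Summing gives $h(x)\le\E[M_{n\wedge K}]$, with equality if $\pi$ is greedy before $\sigma$. Let $n\to\infty$, using monotone convergence for the action cost and dominated convergence for the remainder. The limit $\E[M_K]$ is the right side of \eqref{eq:stop}.\hfill$\square$

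\section{Proof of Theorem~\ref{thm:main}}\label{app:theorem}

\noindent\textit{I. Separation in Both Models}

Start from a busy state $(\Delta,b)$, with $b=0$ under GaW. Under every policy, the first delivery occurs at the first tick $Y$, and until then the AoI at time $t$ is $\Delta+t$.

A \emph{schedule} is a locally finite set of preemption times chosen causally from the arrivals, if any, and the randomization variable alone. Under random arrivals, it must consist of arrival times. Once the initial state is fixed, every policy follows some schedule until $Y$, since its only other information is that no delivery has occurred. Conversely, every schedule can be followed from every initial busy state. If a schedule preempts $N$ times before $Y$, the last time at $L$, then the delivered update has age
\begin{equation}\label{eq:W}
W=\begin{cases}b+Y,&N=0,\\ Y-L,&N\ge1.\end{cases}
\end{equation}
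Lemma~\ref{lem:stop} with $\sigma=Y$ gives
\[
h_B(\Delta,b)\le G(\Delta)+\E[\kappa_pN+h_I(W)],
\]
with equality for greedy preemption. Greedy preemption is admissible, because \eqref{eq:RB} compares two Borel functions and, under GaW, $\theta^\star(\cdot)$ is measurable and at least $\epsilon$. Hence
\begin{equation}\label{eq:key}
h_B(\Delta,b)=G(\Delta)+\underbrace{\min_{\text{schedules}}\E\big[\kappa_pN+h_I(W)\big]}_{\triangleq f(b)},
\end{equation}
where the minimum does not involve $\Delta$.

\medskip
\noindent\textit{II. Threshold in Part (a)}

By \eqref{eq:RI} and \eqref{eq:key},
\[
h_I(\Delta)=\E[R(\Delta,A)+G(\Delta+A)]+\kappa_s+f(0),
\]
so $h_I$ is nondecreasing, and in particular bounded below. For a fixed schedule, $N$ does not depend on $b$, and $W$ is nondecreasing in $b$ by \eqref{eq:W}. Thus $f$ is nondecreasing.

At a busy arrival with service age $b$, the minimum in \eqref{eq:RB} compares $f(b)$ with $\kappa_p+f(0)$. Discarding attains it if $b<b^\star$, and preempting attains it if $b>b^\star$. Almost surely no arrival finds $b=b^\star$, so $\pi^\star$ is greedy.

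\medskip
\noindent\textit{III. Thresholds in Part (b)}

Equation \eqref{eq:key} and $v(0)=0$ give $v(y)=G(y)-G(0)\ge0$. By memorylessness, $G(y)=\E[R(y,Y\wedge\theta)+\ind{Y>\theta}G(y+\theta)]$, so \eqref{eq:Q} becomes
\begin{equation}\label{eq:Qsplit}
\begin{split}
Q(y,\theta)=G(y)&+\E\big[\ind{Y\le\theta}h_I(Y)\big]\\
&+e^{-\beta\theta}\big(\kappa_p-G(0)\big).
\end{split}
\end{equation}
Its minimizers in $\theta$ are the same for all $y$, so $\theta^\star(0)$ is always one of them. For the idle phase,
\begin{align*}
Q_I(\Delta,z)-Q_I(\Delta,\Delta)&=R(\Delta,z-\Delta)+G(z)-G(\Delta)\\
&=\E\int_{\Delta+Y}^{z+Y}\big(g(s)-\rho\big)\,ds\\
&=\int_\Delta^z\big(\E[g(s+Y)]-\rho\big)\,ds.
\end{align*}
The last integrand is nondecreasing. If $z_0=\infty$, it is negative everywhere, and \eqref{eq:GI} has no minimizer. If $z_0<\infty$, then $\max\{\Delta,z_0\}$ is a minimizer. In that case $\pi^\star$ is greedy, and $h_I\ge-|\rho|z_0$ by \eqref{eq:QI}. For $g(\Delta)=\Delta$, we have $z_0=\max\{0,\rho-1/\beta\}$.

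\medskip
\noindent\textit{IV. Optimality in Both Models}

Fix the initial idle state $x$. Below, $O(1)$ denotes a quantity bounded uniformly in $T$.

Under $\pi^\star$, let $\sigma$ be the first delivery after $T$. Then $\sigma-T$ is stochastically at most $A+Y$ under random arrivals and $z_0+Y$ under GaW. Since $\pi^\star$ is greedy and $h_I$ is bounded below, Lemma~\ref{lem:stop} gives
\begin{equation}\label{eq:upper}
\begin{split}
\E^{\pi^\star}[C(T)]&\le\E^{\pi^\star}[C(\sigma)]\\
&=h(x)+\E^{\pi^\star}[\rho\sigma-h_I(\Delta(\sigma))]\\
&\le\rho T+O(1).
\end{split}
\end{equation}

Now let $\pi$ be any admissible policy. Let $S=T$ under GaW, and let $S$ be the first arrival after $T$ under random arrivals. Define $\pi'$ to follow $\pi$ before $S$, start a fresh update at $S$, and let it finish. That update is delivered at the first tick $\sigma$ after $S$, with age $\sigma-S\sim\mathrm{Exp}(\beta)$. The overshoot $Z\triangleq\sigma-T$ is distributed as $Y$ or as $A+Y$, whatever $T$ is.

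Run $\pi$ and $\pi'$ with the same ticks, arrivals, and randomization. They have the same AoI on $[0,\sigma)$, because they agree before $S$ and almost surely no tick falls in $[S,\sigma)$. Moreover, $\pi'$ takes only one action in $[T,\sigma)$. Lemma~\ref{lem:stop} applied to $\pi'$ therefore gives
\begin{equation}\label{eq:lower}
\rho T\le\E^\pi\Big[C(T)+\int_T^{T+Z}g(\Delta(t))\,dt\Big]+O(1).
\end{equation}
If $Z\le\sqrt T$, the integral is at most $C(T+\sqrt T)-C(T)$. Otherwise $T<Z^2$, so it is at most $Z\,g(\Delta(0)+Z^2+Z)$, whose mean is finite and does not depend on $T$. Hence
\[
\rho T\le\E^\pi\big[C(T+\sqrt T)\big]+O(1).
\]
Dividing by $T+\sqrt T$ and letting $T\to\infty$ proves the inequality in \eqref{eq:optimal}. Applied to $\pi^\star$ and combined with \eqref{eq:upper}, it also proves the equality.\hfill$\square$

\end{document}
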